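\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ns}{{}^{*}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\begin{document}
\title{Thomsen configurations, partial latin squares and abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a classical criterion of Thomsen, a latin square of order $n$ is the
addition table of an abelian group exactly when it contains $n^4$ copies
of a certain configuration of six cells. This paper proves a density
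version of the criterion: a partial latin square of order $n$ with
$\eps n^4$ such configurations has $\delta n^2$ entries that embed in an
abelian group of order at most $n/\delta$, where $\delta>0$ depends only
on $\eps$.

The corresponding statement for arbitrary groups is false. There Gowers
and Long obtained an approximate embedding in a metric group, and Green
showed that the approximation cannot be removed. The main step here is
a proof that finite structures which satisfy the abelian group axioms up
to bounded error are close to genuine abelian groups.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $P$ be a partial latin square with rows $R$, columns $C$ and symbols
$S$. So $P$ is a set of triples $(r,c,s)\in R\times C\times S$, called
\emph{entries}, no two of which agree in more than one place. We write
$r\circ c=s$ when $(r,c,s)\in P$. The \emph{order} $n$ of $P$ is the
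largest of $|R|$, $|C|$ and $|S|$. A set of entries \emph{embeds} in an
abelian group $H$ if there are injections $f_1,f_2,f_3$ from the rows,
columns and symbols that it uses into $H$, with $f_1(r)+f_2(c)=f_3(s)$
for each of its entries.

A \emph{Thomsen configuration} in $P$ is a choice of rows $r_1,r_2,r_3$
and columns $c_1,c_2,c_3$, not necessarily distinct, such that
$r_i\circ c_j$ and $r_j\circ c_i$ are defined and equal whenever
$i\neq j$:
\[
\begin{array}{c|ccc}
&c_1&c_2&c_3\\\hline
r_1&&x&y\\
r_2&x&&z\\
r_3&y&z&
\end{array}
\]
A configuration is determined by $r_1,r_2,r_3$ and $c_1$, so there are at
most $n^4$ of them. Thomsen's criterion (see~\cite{Aczel}) says that a
latin square attains this bound if and only if it is the addition table
of an abelian group, up to relabelling. Our main result is that any fixed
proportion of the maximum already forces an abelian group to appear.

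\begin{theorem}
\label{thm:main}
For every $\eps>0$ there is $\delta>0$ with the following property. If a
partial latin square of order $n$ has at least $\eps n^4$ Thomsen
configurations, then some set of at least $\delta n^2$ of its entries
embeds in an abelian group of order at most $n/\delta$.
\end{theorem}

The converse holds with different constants. It is the multidimensional
Szemer\'edi theorem in finite abelian
groups~\cite[Theorem~B.1]{TaoGaussian}, applied to the six cells
$(r+u_i,c+u_j)$ with $i\ne j$ and $u_3=0$. Thus the number of Thomsen
configurations decides whether $P$ contains a dense piece of an abelian
group table. In fact, boundedly many abelian groups account for almost
all the configurations:

\begin{theorem}
\label{thm:partition}
For every $\eps>0$ there is $k$ such that every partial latin square of
order $n$ can be partitioned into sets $P_0,P_1,\ldots,P_k$, where each
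of $P_1,\ldots,P_k$ embeds in an abelian group of order at most $kn$, and
fewer than $\eps n^4$ Thomsen configurations use an entry of $P_0$.
\end{theorem}

Theorem~\ref{thm:main} gives a positive answer to the abelian case of a
question that Gowers and Long~\cite{GowersLong} trace to Hrushovski: must
an operation that obeys the group laws a fixed proportion of the time
come from a group? For arbitrary groups an exact embedding need not
exist~\cite{Green}. Our proof uses compactness, and gives no explicit
value of~$\delta$.

Section~\ref{sec:motivation} describes earlier work and states a theorem
on rough groups that lies behind these results.
Section~\ref{sec:reduction} builds a rough group from a partial latin
square. Sections~\ref{sec:progressions} and~\ref{sec:rigidity} contain
the lemmas needed for the theorem on rough groups, which is proved in
Section~\ref{sec:rough}. Theorems~\ref{thm:main} and~\ref{thm:partition}
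are deduced in Section~\ref{sec:proof}. Section~\ref{sec:comments} gives
an application to the medial law, and some open problems.

\section{Background and motivation}
\label{sec:motivation}

Let $\cA_P$ be the abelian group generated by $R\cup C\cup S$, with one
relation $r+c+s=0$ for each entry. Then $P$ embeds in some abelian group
if and only if the natural map embeds it in $\cA_P$;
see~\cite{BlackburnMcCourt,DrapalKepka}. The difficulty is to recognise,
from the combinatorics of $P$, that $\cA_P$ does not collapse.

For very sparse $P$, topology gives a sufficient condition. Cavenagh and
Wanless~\cite{CavenaghWanless} and Dr\'apal, H\"am\"al\"ainen and
Kala~\cite{DHK} proved that both halves of a spherical latin bitrade
embed. Blackburn and McCourt~\cite{BlackburnMcCourt}, whose paper is the
starting point for this one, showed that the two halves have isomorphic
groups. In that setting the relations are linearly independent, and are
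two fewer than the generators. We consider the opposite extreme, where
there are at most $3n$ generators and of the order of $n^2$ relations. A
Thomsen configuration is a short dependence among the relations, since
the cells $(1,2),(2,3),(3,1)$ together involve the same rows, columns and
symbols as the other three. Theorem~\ref{thm:main} says that having many
such dependences prevents a collapse on a dense part of $P$.

The closest earlier result concerns arbitrary groups. A \emph{rectangle}
is an ordered pair of rows and an ordered pair of columns with all four
cells filled, and an \emph{octahedron} is a pair of rectangles with the
same symbols in corresponding cells. Repetitions are allowed.

\begin{theorem}[Gowers and Long~\cite{GowersLong}]
\label{thm:GL}
For every $\eps>0$ and positive integer $b$ there is $\delta>0$ as
follows. If a partial latin square of order $n$ has at least $\eps n^5$
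octahedra, then there are a set $P'$ of at least $\delta n^2$ entries, a
group $\Gamma$ with a bi-invariant metric $d$ (which may take the value
$\infty$), and elements $x_r,y_c,z_s\in\Gamma$ such that
$d(x_ry_c,z_s)\leq 1/b$ for all $(r,c,s)\in P'$. Distinct rows have
images at distance at least $1$, as do distinct columns and distinct
symbols.
\end{theorem}

Green~\cite{Green} showed, by rounding products to a net in
$\mathrm{SO}(3)$, that $1/b$ cannot be replaced by $0$. Exact conclusions
are known when the associative law holds almost always (a result of Levi,
described in~\cite{GowersLong}), and for relations that are definable in
suitably tame structures (see for example~\cite{CPS}). Hrushovski and
Rodr\'iguez Fanlo~\cite{HRF} have constructed Lie models for metric
approximate subgroups. Commutativity does not obviously remove the need
for a metric, because rounding to an irregular net in a torus is also
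inexact. One has to find a lattice with which to replace the net, and to
do so without being given a torus.

We use the following notion, a finite version of the coarse groups of
Leitner and Vigolo~\cite{LeitnerVigolo}. A \emph{norm} on an abelian
group $G$ is a symmetric subadditive function
$\|\cdot\|:G\to[0,\infty]$ with $\|0\|=0$. Write
$B_r=\{g:\|g\|\leq r\}$. Given a function $\beta:\bN\to\bN$, a
\emph{$\beta$-rough group} is a finite set $X\subseteq G$ containing $0$
such that
\[
X\pm X\subseteq X+B_1,\qquad
|X\cap(g+B_r)|\leq\beta(r)\quad\text{for all $g\in G$, $r\in\bN$}.
\]
Nothing is assumed about the growth of $\beta$.

\begin{theorem}
\label{thm:rough}
For every $\beta$ there is $k$ as follows. Every $\beta$-rough group $X$
has a map $\Theta$ to an abelian group, with fibres of size at most $k$,
such that $\Theta(x_1)+\Theta(x_2)-\Theta(x_3)$ takes at most $k$ values
on the triples with $\|x_1+x_2-x_3\|\leq1$.
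\end{theorem}

The obstacle is that errors accumulate: a sum of $h$ terms is only
determined up to an error that grows with $h$. We overcome this by using
the hypergraph removal lemma to find arbitrarily long progressions whose
error is an \emph{absolute} constant. On a dense part of $X$, one such
progression absorbs all the rounding errors, which therefore behave like
vectors in some $\bR^d$. Doubling expands $\bR^d$, and this allows the
errors to be corrected exactly.

\section{From configurations to rough groups}
\label{sec:reduction}

Call the entry in cell $(r_1,c_2)$ the \emph{leading entry} of a Thomsen
configuration. In this section the constants implied by $O(\cdot)$ and
$\gg$ depend only on $\eps$, and a set of $\gg n^2$ entries is called
\emph{dense}.

\begin{lemma}
\label{lem:reduction}
Let $P$ have order $n$, and suppose that at least $\eps n^4$ Thomsen
configurations have their leading entry in $Q\subseteq P$. Then there
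are a dense set $Q'\subseteq Q$, a $\beta$-rough group $X$ with $\beta$
depending only on $\eps$, and an $O(1)$-to-one map $\xi$ from the rows,
columns and symbols of $Q'$ to $X$, such that
$\|\xi(r)+\xi(c)-\xi(s)\|\leq1$ for all $(r,c,s)\in Q'$.
\end{lemma}

\begin{proof}
To \emph{clean} a dense set is to delete rows and columns with few
entries until each remaining one has $\gg n$ entries, keeping the set
dense. After this, any $\gg n$ of its rows or columns carry a dense set.
To \emph{align} a dense set is to clean it, choose a symbol $s_*$ that
occurs $\gg n$ times, and keep only the columns containing $s_*$.

\medskip\noindent\emph{Step 1: a metric group.}
Let $Q_0$ consist of the entries of $Q$ that lead at least $\eps n^2/2$
configurations. Together they lead $\gg n^4$ configurations. Give a
configuration the two labels
\[
t=(r_1\circ c_3,\,r_2\circ c_3)=(r_3\circ c_1,\,r_3\circ c_2),
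\qquad u=(r_3,c_3).
\]
When $t$ is fixed, $r_1$ and $r_2$ determine each other, as do $c_1$ and
$c_2$. When $u$ is fixed, $c_1$ determines $r_1$ and $r_2$ determines
$c_2$. Either label, together with the cell $(r_2,c_1)$, determines the
configuration.

For each $t$, the entries of $Q_0$ that lead a configuration labelled $t$
therefore have a copy in $P$, with the same symbols and with rows and
columns renamed. A set of $m$ entries contains at least $m^4/n^4$
rectangles. Summing over $t$, we obtain $\gg n^6$ pairs consisting of a
rectangle in $Q_0$ and a copy of it. Each pair arises for at most $n$
labels, since $r_1$, $r_2$ and $c_3$ determine $t$. Let $N_0(\sigma)$ and
$N(\sigma)$ count the rectangles in $Q_0$ and $P$ with symbols
$\sigma\in S^4$. We have shown that $\sum N_0N\gg n^5$, and
$\sum N^2\leq n\sum N\leq n^5$. By Cauchy--Schwarz, $Q_0$ has
$\sum N_0^2\gg n^5$ octahedra. Apply Theorem~\ref{thm:GL} to $Q_0$, with
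$b$ a large absolute constant, to obtain $P'\subseteq Q_0$.

The entries of $P'$ lead $\gg n^4$ configurations, so there are
$\gg n^6$ pairs of these with the same cell $(r_2,c_1)$. We can fix the
label $t$ of the first and the label $u$ of the second, and keep
$\gg n^2$ pairs. This gives a dense set $Q'\subseteq P'$ and maps
$c\mapsto c^*\in R$ and $r\mapsto r^*\in C$ with $(c^*,r^*,s)\in P'$ for
all $(r,c,s)\in Q'$. We shall shrink $Q'$ several times without renaming
it.

Write $g\approx h$ if $d(g,h)\leq K/b$. Here $K$ is an absolute constant,
independent of $b$ and $\eps$, that may increase from line to line. We
take $b$ so large that $K/b<1/10$ throughout. Then
\begin{equation}
\label{eq:transpose}
x_ry_c\approx z_s\approx x_{c^*}y_{r^*}\qquad\text{for }(r,c,s)\in Q'.
\end{equation}
A subset of $\Gamma$ has \emph{width $O(m)$} if it can be partitioned
into $O(m)$ \emph{parts} of diameter at most $K/b$. A word is
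\emph{short} if its length is at most an absolute constant. We often use
the following observation.
\begin{itemize}
\item[($*$)] Suppose that each member of a family has $\gg a$ tags, out
of $O(am)$ tags in all. Then a maximal subfamily with disjoint sets of
tags has $O(m)$ members, and every member of the family shares a tag
with one of them.
\end{itemize}

\noindent\emph{Step 2: short words have width $O(n)$.}
This is the argument of Tao~\cite{TaoProduct}. Clean $Q'$, and regard it
as a bipartite graph on rows and columns. There is a set $R_1$ of $\gg n$
rows, any two of which are joined by $\gg n^3$ walks of length four.
(By~\cite[Lemma~6.19]{TaoVu} there are $\gg n$ rows among which $99\%$ of
pairs have $\gg n$ common neighbours. Keep those rows that form such a
pair with $90\%$ of the rows in this set.) A walk from $r$ to $r'$ is
determined by its four symbols, and gives
$x_rx_{r'}^{-1}\approx z_{s_1}z_{s_2}^{-1}z_{s_3}z_{s_4}^{-1}$. So by
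($*$) the set $\{x_rx_{r'}^{-1}:r,r'\in R_1\}$ has width $O(n)$.

Let $U=\{x_r:r\in R_1\}$. By Cauchy--Schwarz there are $\gg n^3$
solutions in $U$ of $u_1u_2^{-1}\approx u_3u_4^{-1}$, that is, of
$u_3^{-1}u_1\approx u_4^{-1}u_2$. Any three of the $u_i$ determine the
fourth. Hence there are $u_*\in U$ and a set $R_2\subseteq R_1$ of
$\gg n$ rows such that each $a_r=u_*^{-1}x_r$ with $r\in R_2$ has $\gg n$
representations $a_r\approx v^{-1}v'$ with $v,v'\in U$. So a short word
$g$ of length $k$ in the $a_r^{\pm1}$ has $\gg n^k$ representations
\[
u_*gu_*^{-1}\approx(u_*v_1^{-1})(v_1'v_2^{-1})\cdots(v_k'u_*^{-1}).
\]
Tag $g$ with the sequence of parts that contain these $k+1$ factors. For
a given word the tag determines $v_1,v_1',v_2,\ldots$ in turn. There are
$O(n^{k+1})$ tags in all, so the words $g$ have width $O(n)$, by ($*$).

\medskip\noindent\emph{Step 3: commuting elements.}
Restrict $Q'$ to the rows $R_2$ and align it, so that each $y_c$
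satisfies $y_c\approx x_r^{-1}z_{s_*}$ for some $r\in R_2$. Choose a cell
$(r_0,c_0)$ that is a corner of $\gg n^2$ rectangles of $Q'$, and keep
only the opposite corners $(r,c)$. By~\eqref{eq:transpose},
\[
(x_{r_0}y_c)(x_{r_0}y_{c_0})^{-1}(x_ry_{c_0})
\approx x_{c^*}y_{r^*}\approx x_ry_c.
\]
Replace $x_r$, $y_c$ and $z_s$ by $x_{r_0}^{-1}x_r$, $y_cy_{c_0}^{-1}$
and $x_{r_0}^{-1}z_sy_{c_0}^{-1}$. Now
$y_cx_r\approx x_ry_c\approx z_s$ on $Q'$. Clean $Q'$, and call the
remaining $x_r$ and $y_c$ \emph{generators}. Each generator is
approximately a word of length two in the $a_r^{\pm1}$, so short words in
the generators have width $O(n)$. Each generator $g$ approximately
commutes with a $1$-separated set $T_g$ of $\gg n$ generators.

Fix a generator $g$, and tag each short word $h$ with the parts that meet
$hT_g$. If $h$ and $h'$ share a tag then $hgh^{-1}\approx h'gh'^{-1}$. By
($*$), the conjugates of $g$ by short words have width $O(1)$. The same
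follows for any fixed short word in place of $g$.

We next bound the commutators, in the spirit of
P.~M.~Neumann~\cite{Neumann}. Take a sufficiently large random sample of
$O(1)$ parts, and a word $\zeta$ from each. For a given $g$, the sample
contains a tag of every member of the maximal subfamily in ($*$) with
probability at least $1/2$. Fix a sample for which this holds for all $g$
in a set $A$ of $\gg n$ of the generators $x_r$. For $g,h\in A$ there is
then a sampled word $\zeta$ with
$hgh^{-1}g^{-1}\approx\zeta(g\zeta^{-1}g^{-1})$. So the commutators of
elements of $A$ have width $O(1)$.

\medskip\noindent\emph{Step 4: an operation.}
Call a set of short words in $A$ \emph{negligible} if it has width
$O(1)$. Negligibility is preserved by products, by inverses, and by
taking all conjugates by short words. Write $u\equiv v$ if $u\approx gv$
with $g$ in a negligible set. This set may grow from line to line, but
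does not depend on $u$ and $v$. A bounded number of such congruences may
be multiplied, inverted or chained. By Step~3, short words in $A$ that
agree in the free abelian group on $A$ are congruent.

Tagging a short word $w$ with the parts that meet $wA$ shows that $w$ is
congruent to an element of $AA^{-1}$. Fix a partition of $AA^{-1}A$ into
$O(n)$ parts of diameter at most $K_0/b$, where $K_0$ is absolute. Let
$X$ be a maximal subset of $AA^{-1}$ with all distances greater than
$K_0/b$. If $X'\subseteq X$ has diameter at most $1/2$, then the products
$va$ with $v\in X'$ and $a\in A$ lie in different parts, and so
$|X'|=O(1)$. Thus every short word is congruent to at least one element
of $X$, and to at most $O(1)$ of them.

For $u,v\in X$ choose $u\oplus v\equiv uv$ and $\bar v\equiv v^{-1}$ in
$X$. Restrict $Q'$ to the rows with $x_r\in A$, and align it again with a
new symbol $s_*$. Then $x_r$, $y_cz_{s_*}^{-1}$ and $z_sz_{s_*}^{-1}$ are
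approximately short words in $A$. Choose $\xi(r),\xi(c),\xi(s)\in X$
congruent to them. By separation, $\xi$ is $O(1)$-to-one. Let $\Delta$
consist of the triples
\[
(u,v,u\oplus v),\qquad(u\oplus\bar v,v,u),\qquad(\xi(r),\xi(c),\xi(s)),
\]
where $u,v\in X$ and $(r,c,s)\in Q'$.

\medskip\noindent\emph{Step 5: a norm.}
Call the following pairs \emph{basic}: $(u\oplus v,w)$ for
$(u,v,w)\in\Delta$, and
\[
(u\oplus v,\,v\oplus u),\quad
((u\oplus v)\oplus w,\,u\oplus(v\oplus w)),\quad
((u\oplus v)\oplus\bar v,\,u)
\]
for all $u,v,w\in X$. Form a graph on $X$ by joining $p$ to $p'$, and
$p\oplus w$ to $p'\oplus w$, whenever $(p,p')$ is basic and $w\in X$.
Adjacent vertices are congruent, so the degrees are $O(1)$. Adding $w'$
on the right takes adjacent vertices to vertices at distance at most $3$,
because of the path
\[
(p\oplus w)\oplus w',\quad p\oplus(w\oplus w'),\quad
p'\oplus(w\oplus w'),\quad(p'\oplus w)\oplus w'.
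\]
Using the commutative pairs, we see that $\oplus$ is $5$-Lipschitz in
each variable. It follows that two $\oplus$-sums of the same $h$
elements, in any order and with any bracketing, are at a distance bounded
in terms of $h$.

Let $G$ be the free abelian group on $X$. Let $\|g\|$ be the least number
of terms $\pm(u+v-w)$, with $(u,v,w)\in\Delta$, that sum to $g$. Suppose
that $x,x'\in X$ and $0<\|x-x'\|\leq r$. Moving negative terms across
gives an equality of multisets $\{x\}\cup L=\{x'\}\cup L'$, where each
term contributes $u,v$ to one of $L,L'$ and $w$ to the other. Let $l$ and
$l'$ be $\oplus$-sums of $L$ and $L'$. In the graph, $l$ is at bounded
distance from $l'$, and $x\oplus l$ from $x'\oplus l'$, with bounds
depending only on $r$. So the same holds for $x\oplus l$ and
$x'\oplus l$, and after adding $\bar l$ for $x$ and $x'$. Hence a ball of
radius $r$ in $G$ contains a number of points of $X$ bounded in terms of
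$r$ and $\eps$.

Finally, $X\pm X\subseteq X+B_1$ by the definition of $\Delta$, and
$-X\subseteq X+B_2$ since $\|v\oplus\bar v\|\leq1$. Adjoin $0$ to $X$ and
halve the norm.
\end{proof}

\section{Progressions in rough groups}
\label{sec:progressions}

Let $X\subseteq G$ be a $\beta$-rough group. For $g\in G$ let $\pi(g)$ be
a nearest point of $X$, with $\pi(x)=x$ for $x\in X$. If
$g=x_0\pm x_1\pm\cdots\pm x_h$ with all $x_i\in X$, then
$\|g-\pi(g)\|\leq h$. We write $hA$ for the $h$-fold sumset of $A$ in
$G$.

Let $\Omega_M=\{-M,\ldots,M\}^M$. A map $\psi:\Omega_M\to G$ is a
\emph{$c$-progression} if
\[
\|\psi(u)+\psi(v)-\psi(u+v)\|\leq c
\qquad\text{whenever }u,v,u+v\in\Omega_M.
\]
Its \emph{steps} are the values $\psi(e_1),\ldots,\psi(e_M)$ at the
standard basis vectors. The point of the next two lemmas is that the
numbers $28$ and $600$ do not depend on $M$.

\begin{lemma}
\label{lem:progressions}
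At least $\gamma|X|^M$ elements of $X^M$ are the steps of a
$28$-progression with values in $X$, where $\gamma>0$ depends only on
$\beta$ and $M$.
\end{lemma}

\begin{proof}
We use the hypergraph removal lemma~\cite{GowersHyper,NRS,RodlSkokan}.
It says that if a $k$-partite $(k-1)$-uniform hypergraph with classes of
size $N$ cannot be made free of simplices by deleting $\eta N^{k-1}$
edges, then it has at least $\eta'N^k$ simplices, where
$\eta'=\eta'(\eta,k)>0$. Our hypergraph is a corrected version of the one
that proves the multidimensional Szemer\'edi
theorem~\cite{GowersHyper,Solymosi}. Implied constants depend on $\beta$
and $M$.

Take one class $X^M$, of size $N=|X|^M$, for each of the $k$ pairs
$p=(u_p,v_p)\in\Omega_M^2$. For a tuple $(y_p)$ with one vertex in each
class, write $y_p(u)=\sum_iu_iy_{p,i}\in G$. For $u,v\in\Omega_M$ and
$w\in\Omega_M+\Omega_M$, put
\begin{gather*}
r_u=\pi\Big(\sum_py_p(u-u_p)\Big),\qquad
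c_v=\pi\Big(\sum_py_p(v-v_p)\Big),\\
s_w=\pi\Big(\sum_py_p(w-u_p-v_p)\Big).
\end{gather*}
None of $r_u$, $c_v$ and $s_{u+v}$ depends on $y_{(u,v)}$.

Call the tuple \emph{degenerate} if $\|\sum_py_{p,i}\|\leq k$ for all
$i$. Any $k-1$ vertices from different classes extend to at least one
degenerate tuple, and to at most $O(1)$. For a degenerate tuple, the
points
\[
r'_u=\pi(r_u-r_0),\qquad c'_v=\pi(c_v-c_0),\qquad s'_w=\pi(s_w-r_0-c_0)
\]
have norm $O(1)$, so there are $O(1)$ possibilities for the list of all
of them. Fix a list that occurs for $\gg N^{k-1}$ degenerate tuples.
Using this fixed list, define for an \emph{arbitrary} tuple
\[
a_u=r_u-r'_u,\qquad b_v=c_v-c'_v,\qquad d_w=s_w-s'_w.
\]
Let the vertices $(y_p)_{p\neq(u,v)}$ form an edge if
\begin{equation}
\label{eq:edge}
\|a_u+b_v-d_{u+v}\|\leq4.
\end{equation}
Each of the chosen degenerate tuples is a simplex, since for it $a_u$,
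$b_v$ and $d_w$ are within $1$, $1$ and $2$ of $r_0$, $c_0$ and
$r_0+c_0$. An edge lies in $O(1)$ of these tuples. So the removal lemma
gives $\gg N^k$ simplices.

For a simplex, \eqref{eq:edge} holds for all $(u,v)$. Combining the cases
$(u+v,0)$, $(u,v)$, $(v,0)$ and $(0,v)$ gives
$\|a_{u+v}-a_u-a_v+a_0\|\leq16$. Hence $\psi(u)=\pi(a_u-a_0)$ is a
$28$-progression. Its $i$th step is within $O(1)$ of $\sum_py_{p,i}$, so
any given tuple of steps arises from $O(N^{k-1})$ simplices.
\end{proof}

\begin{lemma}
\label{lem:sampling}
Let $\cS\subseteq X^M$ have size at least $\gamma|X|^M$. There is a set
$T\subseteq X$ of size at least $\gamma'|X|$, where
$\gamma'=\gamma'(\beta,M,\gamma)>0$, with the following property. For all
$t_1,\ldots,t_M\in100(T-T)$ there is $s\in2\cS-2\cS$ such that
$\|t_i-s_i\|\leq600$ for every $i$.
\end{lemma}

\begin{proof}
We use the sampling method of Croot and Sisask~\cite{CrootSisask}, one
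coordinate at a time. For $\rho\in\{0,\ldots,400\}^M$ and $v\in X^M$, let
$F_\rho(v)$ be the proportion of $s\in\cS$ such that
\[
v-s\in\cS-\cS+(B_{\rho_1}\times\cdots\times B_{\rho_M}).
\]
So $F_0=1$ on $\cS$. For a sample $\sigma\in\cS^h$, let $F^\sigma_\rho$
be the corresponding proportion in the sample. Choose $\eta>0$ with
$200M\beta(2)^{100M}\eta<\gamma$. Call $\sigma$ \emph{good} if for every
$\rho$ the mean of $|F^\sigma_\rho-F_\rho|$ over $X^M$ is at most $\eta$.
For a random sample this mean has expectation at most $h^{-1/2}$. So we
may fix $h=h(\eta,M)$ such that half of the samples are good.

Given good samples $\sigma_1,\ldots,\sigma_M$ and $a\in X$, form a
\emph{pattern} by replacing the $i$th coordinate $s_i$ of each member $s$
of $\sigma_i$ by $\pi(s_i-a)$. The pattern and $a$ determine the samples
up to $O(1)$ choices, and there are at most $|X|^{hM^2}$ patterns. So one
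pattern arises for all $a$ in a set $T$ of size $\gg|X|$, say from the
samples $\sigma_i(a)$.

Let $a,a'\in T$. Corresponding members of $\sigma_i(a)$ and
$\sigma_i(a')$ agree outside coordinate $i$, and in that coordinate their
difference is within $2$ of $a-a'$. Obtain $v'$ from $v$ by replacing
$v_i$ with $\pi(v_i+a-a')$. Then, provided that $\rho_i\leq396$,
\[
F^{\sigma_i(a)}_{\rho+4e_i}(v')\geq F^{\sigma_i(a')}_\rho(v).
\]
The map $v\mapsto v'$ is at most $\beta(2)$-to-one. Compose $100$ such
maps in each coordinate, to obtain a map $v\mapsto v^*$ with
$\|v_i^*-v_i-t_i\|\leq200$ for all $i$. Since the samples are good, the
positive part of $F_0(v)-F_{(400,\ldots,400)}(v^*)$ has mean at most
$200M\beta(2)^{100M}\eta<\gamma$. So $F_{(400,\ldots,400)}(v^*)>0$ for
some $v\in\cS$, and the lemma follows.
\end{proof}

\section{A rigidity lemma}
\label{sec:rigidity}

In this section and the next we work in an ultrapower over a
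non-principal ultrafilter on $\bN$; see~\cite{BGT} for an introduction.
The words \emph{finite} and \emph{bounded}, and the notation $O(1)$, have
their standard meanings. We use saturation: an internal set covered by
countably many internal sets is covered by finitely many of them. In
particular, a countable internal set is finite.

\begin{lemma}
\label{lem:rigidity}
Let $Y$ be an internal set, and let $q$ be a map from $Y$ onto an abelian
group $\cY$, where $q$ and $\cY$ need not be internal. Suppose that the
fibres of $q$ are countable, and that
\[
\Sigma=\{(x,y,z)\in Y^3:q(x)+q(y)=q(z)\}
\]
is a countable union of internal sets. Put $Y_0=q^{-1}(0)$, and suppose
that there is a map $\ell:Y_0\to\bR^d$ such that
\begin{itemize}
\item[(a)] $\ell(x)+\ell(y)-\ell(z)$ is bounded on $\Delta\cap Y_0^3$ for
each internal $\Delta\subseteq\Sigma$;
\item[(b)] every point of $\bR^d$ is within $O(1)$ of $\ell(Y_0)$;
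\item[(c)] bounded sets have finite preimages under $\ell$.
\end{itemize}
Then there is an internal map $\theta$ from $Y$ to an internal abelian
group, with finite fibres, that has the following property. If
$n_1,\ldots,n_h\in\bZ$ and $\sum n_iq(y_i)=0$ throughout an internal set
$\Delta\subseteq Y^h$, then $\sum n_i\theta(y_i)$ takes finitely many
values on $\Delta$.
\end{lemma}

\begin{proof}
By saturation there are internal operations $\oplus$ and $\ominus$ on $Y$
that lift addition and subtraction in $\cY$. Property (a) extends to all
linear relations: if $\sum n_iq(y_i)=0$ on an internal set $\Delta$, then
$\sum n_i\ell(y_i)$ is bounded on $\Delta\cap Y_0^h$. To see this,
evaluate the sum using $\oplus$ and $\ominus$, apply (a) at each step,
and note that the results form an internal, hence finite, subset of
$Y_0$.

\medskip\noindent\emph{Step 1: an exact group.}
The idea is the shadowing argument for expanding maps;
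compare~\cite{Shub}. An \emph{orbit} is an internal sequence
$(y_j)_{j\in\ns\bN}$ in $Y$ with $q(y_{j+1})=2q(y_j)$ for all $j$. Two
orbits are \emph{equivalent} if their images under $q$ agree. The classes
form an abelian group $\hat Y$. We show that this group is internal.

The \emph{errors} $u_j=y_{j+1}\ominus(y_j\oplus y_j)$ of an orbit form an
internal subset of $Y_0$, so they take finitely many values. Hence
\[
v_j=\sum_{i\geq0}2^{-i-1}\ell(u_{j+i})\in\ns\bR^d
\]
is a bounded internal sequence, and $2v_j-v_{j+1}=\ell(u_j)$. By (b) and
(c) there is an internal sequence $w_j\in Y_0$ with
$\ell(w_j)=v_j+O(1)$. The orbit $(y_j\oplus w_j)$ is equivalent to
$(y_j)$, and its errors $u_j'$ satisfy
\[
\ell(u'_j)=\ell(u_j)+\ell(w_{j+1})-2\ell(w_j)+O(1)=O(1).
\]
The bound does not depend on the orbit. Indeed,
$(u_j',u_j,w_j,w_{j+1})$ is a fixed internal function of
$(y_j,y_{j+1},w_j,w_{j+1})\in Y^4$, and we may apply (a) to its whole
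image. So there is $r_0$ such that every class contains a \emph{reduced}
orbit, meaning one whose errors satisfy $|\ell(u_j)|\leq r_0$. By (c),
the reduced orbits form an internal set. We take $r_0$ large enough that
all orbits with $y_{j+1}=y_j\oplus y_j$ are reduced.

For reduced orbits $y,y',y''$, put $z_j=(y_j\oplus y_j')\ominus y_j''$.
The pairs $(z_j,z_{j+1})$ that arise in this way form an internal set on
which $q(z_{j+1})=2q(z_j)$. So there is $r_1$ such that, if all $z_j$ lie
in $Y_0$, then $|\ell(z_{j+1})-2\ell(z_j)|\leq r_1$ for all $j$. In that
case the $z_j$ take finitely many values, and considering the largest
$|\ell(z_j)|$ shows that all $|\ell(z_j)|\leq r_1$. Thus the classes
satisfy $y+y'=y''$ exactly when every $z_j$ lies in one fixed finite set.
Addition and equivalence of reduced orbits are therefore internal
relations, and $\hat Y$ is an internal group.

Let $\sigma(y)\in\hat Y$ be the class of the orbit
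$y,\,y\oplus y,\ldots$, and let $p(g)$ be the first term of an internally
chosen reduced orbit in the class $g$. Then $qp$ is a homomorphism, and
$qp\sigma=q$. Let $\cK$ be the kernel of $qp$. Doubling in $\hat Y$
shifts an orbit by one place, so by internal induction
\begin{equation}
\label{eq:nss}
\text{if $2^jg\in\cK$ for all $j\in\ns\bN$, then $g=0$.}
\end{equation}

\noindent\emph{Step 2: exact coordinates on $\cK$.}
By (a) and (b), the map $\ell p:\cK\to\bR^d$ is additive up to $O(1)$,
and every point of $\bR^d$ is within $O(1)$ of its image. It is bounded
on internal subsets of $\cK$, and the preimages of balls are internal.
Choose $g_1,\ldots,g_d\in\cK$ with $\ell p(g_i)=Le_i+O(1)$, where $L$ is
large. Put $\tau(\lambda)=\sum\lambda_ig_i$ for $\lambda\in\ns\bZ^d$. On
$\bZ^d$ the map $\ell p\tau$ is additive up to $O(1)$. So it is within
$O(1)$ of the linear map $\lim_j2^{-j}\ell p\tau(2^j\lambda)$, which is
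invertible when $L$ is large. It follows that $\cK=K_0+\tau(\bZ^d)$ for
some internal $K_0\subseteq\cK$. It also follows that an internal subset
of $\cK$ contains $\tau(\lambda)$ for only finitely many
$\lambda\in\bZ^d$.

An \emph{expansion} of $g\in\cK$ is an internal sequence
$\lambda_j\in\ns\bZ^d$ such that $2^jg-\tau(\lambda_j)\in\cK$ for all
$j$, and such that $\lambda_0$ and all the \emph{digits}
$\lambda_{j+1}-2\lambda_j$ are standard. The digits then take finitely
many values. Since $K_0+K_0$ is covered by finitely many of the sets
$K_0+\tau(\lambda)$, internal recursion gives an expansion with
$2^jg-\tau(\lambda_j)\in K_0$. Define
\[
\log g=\lim_j2^{-j}\lambda_j\in\ns\bR^d,
\]
the limit being internal.

This does not depend on the expansion. The difference of two expansions
is an expansion $(\lambda_j)$ of $0$. The internal set
$\{\tau(\lambda_j):j\in\ns\bN\}$ then lies in $\cK$, so the standard
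$\lambda$ with $\tau(\lambda)$ in this set form a finite set $Z$. If
$\lambda_j\in Z$ then $\lambda_{j+1}$ is standard, and so lies in $Z$. By
internal induction every $\lambda_j$ lies in $Z$, and the limit is $0$.

So $\log$ is a homomorphism, and $\log\tau(\lambda)=\lambda$ for
$\lambda\in\bZ^d$. By the recursion, $\log$ is internal and bounded on
each internal subset of $\cK$. It is also injective. For if $\log g=0$,
then $\lambda_j=\lambda_j-2^j\log g$ is bounded by the largest digit, so
$2^jg\in\cK$ for all $j$ and~\eqref{eq:nss} applies.

\medskip\noindent\emph{Step 3: rounding to a lattice.}
Let
\[
\Xi=\{(g+\tau(\lambda),\,\log g+\lambda):g\in\cK,\ \lambda\in\ns\bZ^d\}.
\]
This subgroup of $\hat Y\oplus\ns\bR^d$ is internal, because $g$ may be
restricted to $K_0$. Its elements with finite second coordinate are
exactly the pairs $(g,\log g)$ with $g\in\cK$. Put
$H=(\hat Y\oplus\ns\bR^d)/\Xi$. The image of $\ns\bR^d$ in $H$ is
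$\ns\bR^d/\Pi$, where the internal subgroup $\Pi$ contains no non-zero
vector of finite length. A divisible subgroup of an abelian group is a
direct summand, so by transfer there is an internal homomorphism
$\varpi:H\to\ns\bR^d/\Pi$ that is the identity on this image.

By transfer, choose an internal subgroup $\Pi'\supseteq\Pi$ that is
maximal subject to having no non-zero vector of length less than $1$.
Then every vector is within $2$ of $\Pi'$, by an argument of
Rogers~\cite{Rogers}. Indeed, $\Pi'$ spans the space, by maximality. Let
$v$ be at the greatest distance $\varrho$ from $\Pi'$, and take
$w\in\Pi'$ with $|2v-w|\leq\varrho$. Then $w/2$ is at distance at least
$\varrho/2$ from $\Pi'$, and so could be adjoined to it if
$\varrho\geq2$.

For $y\in Y$, choose internally a vector $v_y$ of length at most $2$ such
that $\theta(y)=(\sigma(y),v_y)+\Xi$ satisfies
$\varpi\theta(y)\in\Pi'/\Pi$. If $\theta(x)=\theta(y)$ then
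$\sigma(x)-\sigma(y)\in\cK$, so $q(x)=q(y)$. Hence the fibres of $\theta$
are countable and internal, and so finite. Finally, suppose that
$\sum n_iq(y_i)=0$ on an internal set. Then $\sum n_i\sigma(y_i)$ ranges
over an internal subset of $\cK$, and $\sum n_i\theta(y_i)$ is the image
in $H$ of the bounded vector
\[
\sum n_iv_{y_i}-\log\sum n_i\sigma(y_i).
\]
Applying $\varpi$ shows that this vector lies in $\Pi'$. A bounded set
contains only finitely many points of $\Pi'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rough}}
\label{sec:rough}

Suppose that the theorem fails for $\beta$. Take a counterexample for
each $k$, and let $X\subseteq G$ be their ultraproduct. By \L o\'s's
theorem, we obtain a contradiction if we find an internal map $\Theta$
from $X$ to an internal abelian group, with finite fibres, such that
$\Theta(x_1)+\Theta(x_2)-\Theta(x_3)$ takes finitely many values when
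$\|x_1+x_2-x_3\|\leq1$.

Call an internal set $T\subseteq X$ \emph{large} if $|T|/|X|$ is not
infinitesimal, and similarly for subsets of $X^M$. If $T$ is large then
\begin{equation}
\label{eq:cover}
X\subseteq Z+(T-T)+B_2\quad\text{for some finite }Z\subseteq X,
\end{equation}
as we see by taking a maximal family of disjoint sets $\pi(z+T)$. Put
$\kappa=1000$.

\begin{lemma}
\label{lem:absorb}
There are large sets $T_1,T_2,\ldots$, an integer $e$ and a map
$\phi:\bZ^e\to X$ with the following properties, where $A_j=T_j-T_j$ and
$E_r=\phi(\bZ^e)+B_r$.
\begin{itemize}
\item[(i)] $100A_j\subseteq2A_i+B_\kappa$ whenever $i<j$.
\item[(ii)] $\|\phi(\mu)+\phi(\nu)-\phi(\mu+\nu)\|\leq\kappa$ for all
$\mu,\nu$. Each value of $\phi$ has finite norm, and lies in
$4A_j+B_\kappa$ for every $j$.
\item[(iii)] $90A_1\cap E_{100\kappa}\subseteq E_{4\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $T_1,\ldots,T_{j-1}$ have been chosen.
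Lemma~\ref{lem:progressions} gives a large set of tuples in $X^j$, each
with a chosen $28$-progression. Apply~\eqref{eq:cover} to each $T_i$, and
use the pigeonhole principle at each point of $\Omega_j$. This gives a
large subset $\cS$ such that the difference of any two of its
progressions has all its values in $2A_i+B_4$, for every $i<j$. Obtain
$T_j$ by applying Lemma~\ref{lem:sampling} to
$\cS\times T_1\times\cdots\times T_{j-1}$. The last $j-1$ coordinates
give (i). The first $j$ coordinates give the following, after rounding an
alternating sum of four progressions: any $j$ elements of $100A_j$ are
within $700$ of the steps of a $\kappa$-progression $\Omega_j\to X$ whose
values lie in $4A_i+B_\kappa$ for all $i<j$.

The sets $\pi(100A_j\cap B_{101\kappa})$ are subsets of the finite set
$X\cap B_{102\kappa}$. Pass to a subsequence along which they all equal
$\{x_1,\ldots,x_e\}$, and renumber. For arbitrarily large $j$ we have a
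progression as above whose first $e$ steps are within $\kappa$ of
$x_1,\ldots,x_e$. Its value at a given $\mu\in\bZ^e$ has norm bounded in
terms of $\mu$, so there are finitely many possibilities for that value.
A diagonal argument gives $\phi$ satisfying (ii), with
$\|\phi(e_l)-x_l\|\leq\kappa$ for each $l$.

Let $g\in90A_1$ be within $100\kappa$ of $\phi(\mu)$. Choose $g'\in4A_1$
within $\kappa$ of $\phi(\mu)$. Then $g-g'\in100A_1\cap B_{101\kappa}$,
so $g-g'$ is within $200$ of some $x_l$. Hence $g$ is within $4\kappa$ of
$\phi(\mu+e_l)$, which proves (iii).
\end{proof}

\noindent\emph{Step 1: an exact local group.}
Call an element of $90A_1+B_{10\kappa}$ \emph{null} if it lies in
$E_{90\kappa}$. By (iii), a null element lies in $E_{14\kappa}$. So a
signed sum of at most five null elements lies in $E_{76\kappa}$, and is
null provided that it belongs to $90A_1+B_{10\kappa}$. All elements of
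$B_{10\kappa}$ are null, and all null elements have finite norm.

Let $\cD=10A_1+B_{2\kappa}$. It follows that having null difference is an
equivalence relation on $\cD$. Let $\cL$ be the set of classes, and put
$[g]+[g']=[g'']$ when $g+g'-g''$ is null. For the same reason this
partial addition is well defined. It is commutative, has an identity and
inverses, and is associative wherever the sums involved are defined.

Let $V_j=[2A_j]\subseteq\cL$. These sets are symmetric. By (i), we have
$[100A_{j+1}]\subseteq V_j$, so sums of up to $50$ elements of $V_{j+1}$
are defined and lie in $V_j$. The sets $\pi(g+T_j)$ with $g\in2A_1$ have
densities bounded away from $0$, and if two of them meet then the
corresponding elements $g$ differ by a member of $A_j+B_{10}$. Thus
\begin{equation}
\label{eq:bounded}
\begin{gathered}
\text{each $W\subseteq2A_1$ is covered by finitely many}\\
\text{sets $g+A_j+B_{10}$ with $g\in W$.}
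\end{gathered}
\end{equation}

We now follow Hrushovski's construction of a locally compact
model~\cite{Hrushovski,BGT}. Consider the elements $x$ such that
$x+V_j\subseteq V_2$ for some $j$. Take the sets $x+V_j$ as a base of
neighbourhoods at $x$, and identify points that differ by an element of
the group $\bigcap V_j$. The result is a metrisable commutative local
group, in which the image of $V_3$ is a compact neighbourhood of $0$. To
check compactness, take a sequence in $2A_3$. By~\eqref{eq:bounded} we
may choose $g_1,g_2,\ldots$ so that, for each $j$, infinitely many terms
lie in $\bigcap_{i\leq j}(g_i+A_i+B_{10})$. By saturation some $g\in2A_3$
lies in all these sets, and $[g]$ is a cluster point.

Van den Dries and Goldbring~\cite{DriesGoldbring} proved that every
locally compact local group is locally isomorphic to a topological group.
In our case a small neighbourhood of the identity generates a locally
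compact abelian group. Every neighbourhood of $0$ in such a group
contains a compact subgroup whose quotient is locally isomorphic to some
$\bR^m$; see~\cite[Sections 9 and 24]{HewittRoss}. Pulling back a small
cube and rescaling, we obtain a neighbourhood $\cU\subseteq V_3$ of $0$
in $\cL$ and a continuous surjection
\[
\chi:\cU\to(-100,100)^m
\]
with the following property. If $x,y\in\cU$ and $\chi(x)\pm\chi(y)$ lies
in the cube, then $x\pm y\in\cU$ and $\chi(x\pm y)=\chi(x)\pm\chi(y)$.

\medskip\noindent\emph{Step 2: the map $q$.}
Choose $t_1,\ldots,t_m\in\cU$ with $\chi(t_i)=e_i$, and write
$t(\lambda)=\sum\lambda_it_i$ for $\lambda\in\{-9,\ldots,9\}^m$. The
\emph{reduction} of $x\in\chi^{-1}((-9,9)^m)$ is
$x-t(\lfloor\chi(x)\rfloor)$. Addition followed by reduction makes
$\cY=\chi^{-1}([0,1)^m)$ into an abelian group, and reduction respects
sums. (In checking this, every partial sum that occurs stays inside the
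cube, so terms may be rearranged freely.)

Fix $j\geq2$ such that $V_{j-1}\subseteq\chi^{-1}((-\frac12,\frac12)^m)$.
By~\eqref{eq:bounded}, the set $\chi^{-1}([-\frac12,\frac12]^m)$ is
covered by finitely many translates $[g_i]+V_j$ with centres in that set.
We may take $g_i\in2A_1$ and $g_0=0$. Define the internal set
\[
Y=\bigcup_i\pi(g_i+4A_j)\subseteq X\cap\cD.
\]
Each $y\in Y$ has $\chi([y])\in(-1,1)^m$. Let $q(y)$ be the reduction of
$[y]$. Then $q$ maps $Y$ onto $\cY$, and $Y_0=q^{-1}(0)$ consists of the
null elements of $Y$.

Choose $h_\lambda\in2A_1$ in the class $t(\lambda)$. For $x,y,z\in Y$,
\begin{equation}
\label{eq:graph}
\begin{gathered}
q(x)+q(y)=q(z)\quad\text{if and only if}\\
x+y-z-h_\lambda\in E_{14\kappa}
\quad\text{for some }\lambda\in\{-2,\ldots,2\}^m,
\end{gathered}
\end{equation}
and then $\lambda=\chi([x])+\chi([y])-\chi([z])$. Since $E_{14\kappa}$ is
a countable union of balls, these triples form a countable union of
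internal sets. Taking $y=0$, and recalling that a ball of finite radius
contains finitely many points of $X$, we see that the fibres of $q$ are
countable.

\medskip\noindent\emph{Step 3: the map $\ell$.}
Let $\Lambda=\{\mu-\nu:\phi(\mu)=\phi(\nu)\}\subseteq\bZ^e$. By (ii),
$\|\phi\|\leq\kappa$ on $\Lambda$. On a set where $\|\phi\|$ is bounded,
$\phi$ takes finitely many values, so such a set is covered by finitely
many translates of $\Lambda$. In particular this applies to
$\Lambda-\Lambda$. A theorem of Schreiber (see~\cite{Fish}) says that a
subset $\Lambda$ of $\bZ^e$ with this last property is at finite
Hausdorff distance from a linear subspace $W$ of $\bR^e$. Therefore
\begin{equation}
\label{eq:schreiber}
\begin{gathered}
\text{$\|\phi\|$ is bounded on a subset of $\bZ^e$ if and only if}\\
\text{the image of the subset in $\bR^e/W$ is bounded.}
\end{gathered}
\end{equation}

For $y\in Y_0$ choose $\mu_y$ with $\|y-\phi(\mu_y)\|\leq14\kappa$, and
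put $\ell(y)=\mu_y+W\in\bR^e/W\cong\bR^d$. We check the three conditions
of Lemma~\ref{lem:rigidity}.

For (a), an internal set of triples satisfying~\eqref{eq:graph} uses only
finitely many of the balls that make up $E_{14\kappa}$, by saturation.
For those of its triples that lie in $Y_0^3$ we have $\lambda=0$, so
$\|x+y-z\|$ is bounded. Hence so is $\|\phi(\mu_x+\mu_y-\mu_z)\|$, and we
apply~\eqref{eq:schreiber}. For (b), each $\phi(\mu)$ is within $2\kappa$
of a point $y\in\pi(4A_j)$, by (ii). This point lies in $Y_0$, and
$\|\phi(\mu-\mu_y)\|\leq17\kappa$, so~\eqref{eq:schreiber} applies again.
For (c), a bound on $\ell(y)$ gives a bound on $\|y\|$, which leaves
finitely many choices for $y$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\theta$ be the map given by Lemma~\ref{lem:rigidity}.
By~\eqref{eq:cover} there are a finite set $Z$ and internal maps
$z:X\to Z$ and $y:X\to\pi(A_j)\subseteq Y$ with
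$\|x-z(x)-y(x)\|\leq4$. Put $\Theta(x)=\theta(y(x))$. This map has finite
fibres.

For a triple with $\|x_1+x_2-x_3\|\leq1$, write $y_i=y(x_i)$. Classify
these triples according to the $z(x_i)$ and $\pi(y_1+y_2-y_3)$. The
$z(x_i)$ confine the last point to a ball of bounded radius, so there are
finitely many classes, each of them internal. Within one class the
elements $y_1+y_2-y_3\in\cD$ differ by at most $4$ in norm, so they
represent the same element of $\cL$. Hence $q(y_1)+q(y_2)-q(y_3)$ is
constant on the class. By the property of $\theta$, applied to pairs of
triples, $\Theta(x_1)+\Theta(x_2)-\Theta(x_3)$ takes finitely many values
on the class. This is the required contradiction, and
Theorem~\ref{thm:rough} is proved.\qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:partition}}
\label{sec:proof}

Theorem~\ref{thm:main} is the case $Q=P$ of the next lemma.

\begin{lemma}
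\label{lem:relative}
For every $\eps>0$ there is $\delta>0$ as follows. If $P$ has order $n$
and at least $\eps n^4$ Thomsen configurations have their leading entry
in $Q\subseteq P$, then at least $\delta n^2$ entries of $Q$ embed in an
abelian group of order at most $n/\delta$.
\end{lemma}

\begin{proof}
Take $Q'$ and $\xi$ from Lemma~\ref{lem:reduction}, and $\Theta$ from
Theorem~\ref{thm:rough}. The map $f=\Theta\xi$ is $O(1)$-to-one, and
$f(r)+f(c)-f(s)$ takes $O(1)$ values on $Q'$. Split the rows, the columns
and the symbols into $O(1)$ sets on which $f$ is injective. By the
pigeonhole principle, a dense subset of $Q'$ uses only one set of each
kind and has $f(r)+f(c)-f(s)$ constant. Adding this constant to the
images of the symbols gives an embedding in an abelian group.

It remains to reduce the order of the group. Identify the rows, columns
and symbols with their images, and clean the set. The
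Balog--Szemer\'edi--Gowers theorem~\cite[Section~2.5]{TaoVu} gives a set
$R'$ of $\gg n$ rows with $|R'+R'|=O(n)$. Keep these rows and align, so
that each column has the form $s_*-r'$ with $r'\in R'$. By the modelling
lemma of Green and Ruzsa~\cite{GreenRuzsa}, there is a map $\iota$ from
$R'$ to an abelian group of order $O(n)$ such that $r_1+r_2=r_3+r_4$ if
and only if $\iota(r_1)+\iota(r_2)=\iota(r_3)+\iota(r_4)$. Send the row
$r$ to $\iota(r)$, the column $s_*-r'$ to $-\iota(r')$, and the symbol
$s_*+r-r'$ to $\iota(r)-\iota(r')$. These maps are well defined and
injective.
\end{proof}

To prove Theorem~\ref{thm:partition}, begin with $Q=P$. As long as the
entries of $Q$ lead at least $\eps n^4/6$ configurations of $P$, remove
from $Q$ a set given by Lemma~\ref{lem:relative}. The process stops after
at most $1/\delta$ steps, and we let $P_0$ be what remains. Permuting the
indices $1,2,3$ acts transitively on the six cells of a configuration, so
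fewer than $\eps n^4$ configurations use an entry of $P_0$.\qed

\section{Comments}
\label{sec:comments}

\subsection{The medial law}

By the Bruck--Murdoch--Toyoda theorem, a quasigroup satisfying the medial
law $(ab)(cd)=(ac)(bd)$ is isotopic to an abelian group. This statement
also has a density version.

\begin{theorem}
\label{thm:medial}
For every $\eps>0$ there is $\delta>0$ as follows. Suppose that a partial
binary operation on a set of size $n$ is injective in each variable, and
satisfies the medial law for at least $\eps n^4$ quadruples. Then at
least $\delta n^2$ entries of its table embed in an abelian group of
order at most $n/\delta$.
\end{theorem}

\begin{proof}
Write $z$ for the common value of the two sides. Take a separate copy of
the set for each of the nine terms. Use the copies for $a,z,d$ as rows,
those for $cd,b,ac$ as columns, and those for $ab,c,bd$ as symbols. Each
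of the six multiplications in the law involves one copy of each kind, and
we place the table of the operation on those three copies. Two
multiplications share at most one copy, so we obtain a partial latin
square of order $3n$. A medial quadruple gives a Thomsen configuration
with rows $a,z,d$ and columns $cd,b,ac$, whose leading entry is
$(a,b,ab)$. Now apply Lemma~\ref{lem:relative}.
\end{proof}

\subsection{Some open problems}

Our use of hypergraph removal and of an ultraproduct leaves the true
dependence on $\eps$ completely open.

\begin{question}
Does Theorem~\ref{thm:main} hold with $\delta$ polynomial in $\eps$?
\end{question}

The smallest spherical latin trade is the $2\times2$ subsquare. A latin
square of order $n$ has $O(n^3)$ of these. Dihedral groups attain this
order of magnitude, so an abundance of them does not force a group of
exponent two. It may still force a group.

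\begin{question}
Must a latin square with $\eps n^3$ subsquares of order two have
$\delta(\eps)n^2$ entries that embed in some group, not necessarily
abelian?
\end{question}

\end{document}
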